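\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}
\usepackage[most]{tcolorbox}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{float}

\setlist[enumerate]{topsep=3pt,itemsep=3pt,parsep=0pt}
\allowdisplaybreaks[2]
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\argmin}{\operatorname*{arg\,min}}
\newcommand{\J}{\nabla F}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newtcolorbox{mybox}[1]{title={#1},colback=white,colframe=black,
  colbacktitle=white,coltitle=black,fonttitle=\bfseries,sharp corners,boxrule=0.5pt}

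\begin{document}
\title{Universal Accelerated Linesearch-Free Prox-Linear Method\\ with Convergent Iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the problem $\min_{x\in\R^n}g(F(x))$ for a convex, coordinatewise nondecreasing
function $g$ and a mapping $F$ with convex components.
For locally Lipschitz gradients $\nabla F_i$, Matsuda and Yamashita recently gave a linesearch-free
prox-linear method with convergent iterates and an $O(1/K)$ rate for the best iterate.
Under the same assumptions, we obtain convergent iterates and the rate $o(1/K^2)$ for the last
iterate.
Our method solves one prox-linear subproblem per iteration, and its only inputs are a starting point
and an arbitrary initial stepsize.
If the gradients are only locally H\"older continuous with an unknown exponent $\nu\in(0,1]$, the
same method satisfies an explicit bound of the optimal order $K^{-(1+3\nu)/2}$, and its gap is
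$o(K^{-(1+3\nu)/2})$ on every instance.
The iterates converge even if $F$ is not differentiable.
The key idea is to let the momentum determine how much linearization error is tolerated.
We also settle two points left open for the method of Matsuda and Yamashita: it converges for the
excluded parameter pair $(1,1)$, even without Lipschitz continuity, and its last iterate admits no
uniform rate.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

The subject of this paper is the composite problem
\begin{equation}\label{eq:problem}
 \min_{x\in\R^n} h(x):=g(F(x)).
\end{equation}
The components of $F=(F_1,\ldots,F_m):\R^n\to\R^m$ are convex, and $g:\R^m\to\R$ is convex and
coordinatewise nondecreasing, so that $h$ is convex.
We write $h^*$ for the optimal value and $X^*$ for the solution set, which is assumed to be nonempty.
Differentiability of $F$ is imposed only where stated, and $g$ is never required to be smooth.

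Taking $m=1$ and $g(u)=u$ recovers unconstrained convex minimization.
The choice $g(u)=\max_iu_i$ leads to finite min--max problems, and
$g(u)=u_1+c\sum_{i\ge2}\max\{u_i,0\}$ with $c>0$ to penalty formulations of convex programs.
In the last two cases $h$ is typically nonsmooth, however smooth $F$ may be.
The prox-linear method deals with this by linearizing only $F$ and minimizing the resulting model
plus a quadratic term~\cite{DP}.
Accelerated versions attain the rate $O(1/K^2)$ when the stepsize is obtained from a global Lipschitz
constant or from backtracking~\cite{DN,DP}.

For a smooth objective, the adaptive gradient descent method (AdGD) of Malitsky and
Mishchenko~\cite{MM20,MM24} and its refinements~\cite{LTP,Tupitsa} need neither of these.
Matsuda and Yamashita~\cite{MY} carried this approach over to~\eqref{eq:problem}.
When the gradients $\nabla F_i$ are locally Lipschitz, their method AdGDC$(a,b)$ has stepsizes bounded
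away from zero, convergent iterates, and an $O(1/K)$ rate for the best iterate.
This rate is one order short of the accelerated one, and it does not apply to the current iterate.

Our goal is to close this gap while retaining the other conclusions of~\cite{MY} and weakening the
smoothness assumption.
We introduce an adaptive fast prox-linear method, AdFPL.
Each iteration evaluates one Jacobian, solves one subproblem, and updates all parameters in closed
form.
No smoothness constant, H\"older exponent, distance bound, or target accuracy is supplied.
We prove the following for every starting point and every initial stepsize.
\begin{enumerate}[label=(\roman*)]
\item If the $\nabla F_i$ are locally Lipschitz, the stepsizes are bounded away from zero, the last
iterate satisfies an explicit $O(1/K^2)$ bound, and $h(x^K)-h^*=o(1/K^2)$.
\item If the $\nabla F_i$ are locally $\nu$-H\"older with $\nu\in(0,1]$, both rates hold with $K^2$
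replaced by $K^{(1+3\nu)/2}$. This exponent is optimal.
\item For arbitrary convex $F_i$, with subgradients used in place of gradients, $\{x^k\}$ converges to
a solution and $h(x^K)-h^*=O(\sqrt{(\log K)/K})$.
\end{enumerate}
To our knowledge, (i) is the first accelerated guarantee for a linesearch-free adaptive prox-linear
method.
Even for $m=1$, and even if line searches are allowed, we know of no earlier method that adapts
optimally to an unknown $\nu\in(0,1)$ and has been shown to have convergent iterates or the
little-$o$ rate.

The difficulty lies in obtaining (ii) and (iii) together.
Optimal rates under H\"older smoothness are usually obtained by tolerating errors in the descent
inequality~\cite{Nesterov}, and the usual tolerances are not summable.
Convergence of the iterates, in contrast, is usually derived from a decreasing Lyapunov function.
We take the tolerance proportional to a kinetic energy of the method.
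Friction then pays for all errors, and a second invariant shows that the kinetic energy cannot be
small while the optimality gap is large.

Section~\ref{sec:related} reviews AdGDC$(a,b)$ and the closest accelerated methods.
AdFPL is defined in Section~\ref{sec:method}.
Section~\ref{sec:fundamental} derives its basic estimates, Section~\ref{sec:rate} the stepsize bound
and the explicit rates, and Section~\ref{sec:global} convergence of the iterates and the little-$o$
rates.
Section~\ref{sec:adgdc} answers two questions on AdGDC$(a,b)$ itself, and
Section~\ref{sec:conclusion} contains closing remarks.

Throughout, $\norm{\cdot}$ is the Euclidean norm, $\overline B(x,r)$ is the closed ball with center
$x$ and radius $r$, and $[c]_+:=\max\{c,0\}$.
The $i$th column of $\J(x)\in\R^{n\times m}$ is a fixed subgradient of $F_i$ at $x$, and hence equals
$\nabla F_i(x)$ when $F_i$ is differentiable.
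Iteration indices are superscripts on vectors and subscripts on scalars.
For the method under discussion, $\delta_k:=h(x^k)-h^*$.
We use the convention $1/0=+\infty$.

\section{Related work on adaptive and universal methods}
\label{sec:related}

The prox-linear methods below are built on the convex model
\[
 m_x(d):=g\bigl(F(x)+\J(x)^\top d\bigr).
\]
Since $F(x)+\J(x)^\top d\le F(x+d)$ componentwise and $g$ is nondecreasing,
\begin{equation}\label{eq:minorant}
 m_x(0)=h(x),\qquad m_x(d)\le h(x+d)\qquad(x,d\in\R^n).
\end{equation}

\subsection{AdGDC of Matsuda and Yamashita}
\label{sec:MY}

Let $F$ be of class $C^1$, and let $a,b\in[0,1]$.
AdGDC$(a,b)$ computes
\[
 s^{k+1}:=\argmin_{d}\Bigl\{m_{x^k}(d)+\frac{\norm d^2}{2t_k}\Bigr\},\qquad x^{k+1}:=x^k+s^{k+1},
\]
and stops at a solution if $s^{k+1}=0$.
With $\widetilde F^k:=F(x^k)+\J(x^k)^\top s^{k+1}$, it selects $z^k\in\partial g(\widetilde F^k)$
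satisfying $\J(x^k)z^k=-s^{k+1}/t_k$.
For $k\ge1$ it forms
\begin{align*}
 y^k&:=\bigl(\J(x^k)-\J(x^{k-1})\bigr)z^{k-1},\\
 \eta_k&:=h(x^k)-g(\widetilde F^{k-1})-\ip{z^{k-1}}{F(x^k)-\widetilde F^{k-1}},\\
 \sigma_k&:=\delta_{k-1}-\delta_k+\eta_k+\ip{\J(x^k)z^{k-1}}{s^k},
\end{align*}
and $\rho_k:=a\ip{y^k}{s^k}+b\sigma_k$.
The numbers $\eta_k$, $\sigma_k$, and $\ip{y^k}{s^k}$ are nonnegative.
Let $\widehat t_k$ be the supremum of all $t>0$ with
\begin{equation}\label{eq:MY_quadratic}
 2\Bigl[\norm{y^k}^2+\frac{\eta_k-\rho_k}{t_{k-1}}\Bigr]_+t^2+4\eta_kt\le\norm{s^k}^2.
\end{equation}
Starting from $t_0>0$ and $\theta_0=1$, the stepsizes are
\begin{equation}\label{eq:MY_step}
 t_k:=\min\bigl\{\sqrt{1+\theta_{k-1}}\,t_{k-1},\ \widehat t_k\bigr\},\qquad
 \theta_k:=t_k/t_{k-1}.
\end{equation}
The result that we improve is the following.

\begin{theorem}[{\cite[Theorems~5.2, 5.4, and~6.6]{MY}}]\label{thm:MY}
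Let every $\nabla F_i$ be locally Lipschitz and let $a+b<2$.
If AdGDC$(a,b)$ does not stop, then $\inf_kt_k>0$, $\min_{1\le k\le K}\delta_k=O(1/K)$, and $\{x^k\}$
converges to a point of $X^*$.
\end{theorem}

\subsection{Accelerated and universal methods}

For smooth or additive composite objectives, the rate $O(1/K^2)$ is attained without line search by
the methods of Li and Lan~\cite{LL}, Suh and Ma~\cite{SM}, and Borodich and Kovalev~\cite{BK}.
Wang and Peypouquet~\cite{WP} also obtain convergence of the iterates in the Lipschitz smooth case.
These methods estimate curvature from gradients of the smooth part of the objective, and they do not
cover a nonsmooth outer function $g$.

For a single function with $\nu$-H\"older gradient, the best possible dimension-free rate is
$K^{-(1+3\nu)/2}$~\cite{GN,NY}.
Oikonomidis et al.~\cite{Oik} prove convergence of the iterates of AdGD-type methods in this setting,
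with nonaccelerated rates.
The optimal universal methods of~\cite{LL,Nesterov} take the target accuracy as an input, while the
accelerated methods of~\cite{Rod,WY} use a known diameter.
Ren et al.~\cite{RXD} remove both inputs at the price of a logarithmic factor, using either a line
search or a bounded domain.
Most recently, Jiang et al.~\cite{JTZ} gave an anytime, parameter-free bundle-level method with nested
loops that has the optimal complexity for every $\nu\in[0,1]$ and also adapts to growth conditions.
Its exponent $\nu$ refers to the objective itself, so for a nonsmooth composition~\eqref{eq:problem}
it guarantees $O(1/\sqrt K)$.

Two universal methods do exploit the structure of~\eqref{eq:problem}.
The bundle-level method of Lan~\cite{Lan} works on a compact feasible set.
The method of Zoll and Grimmer~\cite{ZG} requires a target accuracy and aggregate curvature
constants.

\section{The proposed method}
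\label{sec:method}

The state of AdFPL consists of an iterate $x^k$, a momentum $v^k$, a weight $A_k>0$, a relative weight
increment $\beta_k\in(0,1/4]$, and a running average $r_k>0$ of squared momenta.

\subsection{Prox-linear subproblem}

The model is formed at an extrapolated point. Put
\begin{equation}\label{eq:extrapolation}
 B_k:=(1+\beta_k)A_k,\qquad
 \tau_k:=\frac{2\beta_k}{1+\beta_k},\qquad
 t_k:=\tau_k^2B_k,\qquad
 \widehat x^k:=x^k+\tau_kv^k,
\end{equation}
and solve the strongly convex subproblem
\begin{equation}\label{eq:subproblem}
 s^{k+1}:=\argmin_{s\in\R^n}\Bigl\{m_{\widehat x^k}(s)+\frac{\norm s^2}{2t_k}\Bigr\}.
\end{equation}
Its solution defines a direction, a trial point, and an excess error:
\begin{equation}\label{eq:trial}
\begin{aligned}
 d^k&:=v^k+s^{k+1}/\tau_k,\qquad
 p^k:=\widehat x^k+s^{k+1}=x^k+\tau_kd^k,\\
 \chi_k&:=B_k\Bigl(h(p^k)-m_{\widehat x^k}(s^{k+1})-\frac{\norm{s^{k+1}}^2}{2t_k}\Bigr).
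\end{aligned}
\end{equation}
The usual descent condition reads $\chi_k\le0$. We do not enforce it.

\subsection{Stepsize update rule}

We call $E_k:=r_k+\norm{v^k}^2$ the kinetic energy.
It determines a tolerance $\varepsilon_k$, and the ratio of $\varepsilon_k$ to the observed error
determines both a relaxation factor $\gamma_k\in(0,1]$ and the next increment.

\begin{mybox}{Tolerance, relaxation factor, and next increment in AdFPL}
\vspace{-8pt}
\begin{equation}\label{eq:rule}
 \varepsilon_k:=\frac{\beta_kE_k}{32},\quad
 \gamma_k:=\frac{\varepsilon_k}{\max\{\varepsilon_k,\chi_k\}},\quad
 \beta_{k+1}:=\min\Bigl\{\frac14,\Bigl(\frac12+\gamma_k\Bigr)\beta_k\Bigr\}.
\end{equation}
\end{mybox}

Thus $\gamma_k\chi_k\le\varepsilon_k$ always holds, and $\gamma_k=1$ when $\chi_k\le\varepsilon_k$.
The remaining variables are updated by
\begin{equation}\label{eq:update}
\begin{aligned}
 A_{k+1}&:=(1+\gamma_k\beta_k)A_k,&
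 \kappa_k&:=\frac{2\gamma_k\beta_k}{1+\gamma_k\beta_k},\\
 x^{k+1}&:=x^k+\kappa_kd^k,&
 v^{k+1}&:=(1-\gamma_k)v^k+(\gamma_k-\kappa_k)d^k,\\
 G_k&:=\norm{d^k}^2+\norm{v^{k+1}}^2,\qquad&
 r_{k+1}&:=\Bigl(1-\frac{\kappa_k}2\Bigr)r_k+\frac{\kappa_k}2G_k.
\end{aligned}
\end{equation}
If $\gamma_k=1$, then $x^{k+1}=p^k$ and $v^{k+1}$ is a multiple of $x^{k+1}-x^k$, as in an ordinary
accelerated method. We then speak of a full step.

\subsection{The complete algorithm}

The initial momentum is a multiple of $\xi:=\J(x^0)z$ with $z\in\partial g(F(x^0))$.
Note that $\xi\in\partial m_{x^0}(0)\subseteq\partial h(x^0)$ by~\eqref{eq:minorant}.
The initial values of $A_0$ and $\beta_0$ are chosen so that~\eqref{eq:extrapolation} reproduces the
given stepsize $t_0$.

\begin{algorithm}[H]
\caption{AdFPL}
\label{alg:adfpl}
\begin{algorithmic}[1]
\Require $x^0\in\R^n$, $t_0>0$
\State Choose $z\in\partial g(F(x^0))$ and set $\xi\gets\J(x^0)z$; if $\xi=0$, return $x^0$
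\State $A_0\gets5t_0$,\quad $\beta_0\gets1/4$,\quad $v^0\gets-A_0\xi/3$,\quad $r_0\gets\norm{v^0}^2$
\For{$k=0,1,2,\ldots$}
 \State Compute $B_k,\tau_k,t_k,\widehat x^k$ from~\eqref{eq:extrapolation}
 \State Solve~\eqref{eq:subproblem} and compute $d^k,p^k,\chi_k$ from~\eqref{eq:trial}
 \State Compute $\varepsilon_k,\gamma_k,\beta_{k+1}$ from~\eqref{eq:rule}
 \State Compute $A_{k+1},x^{k+1},v^{k+1},r_{k+1}$ from~\eqref{eq:update}
\EndFor
\end{algorithmic}
\end{algorithm}

From now on we assume $\xi\ne0$.
Then $r_k>0$ and $\varepsilon_k>0$ for every $k$, so the method is well defined.

\begin{remark}
An iteration evaluates $F$ and $\J$ at $\widehat x^k$ and $F$ at $p^k$.
This is one more evaluation of $F$ than in AdGDC$(a,b)$, but no multiplier of the subproblem is needed.
The method is linesearch-free in the sense that it has no inner loop and every trial point enters the
next iterate with an explicit positive weight.
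This weight can be small after a large overshoot, and the iteration then acts much like a rejected
step.
All such iterations are counted in our bounds.
\end{remark}

\begin{remark}
Several ingredients have precedents.
A tolerance in the descent condition is the basis of Nesterov's universal method~\cite{Nesterov}, and
in~\cite{RXD} it is derived from the distance traveled.
Damping an accelerated step after its outcome is seen appears in~\cite{BK,CHJJS}.
The factor $2$ in $\tau_k$ produces more friction than acceleration requires, which is the device
used in~\cite{AP,CD} to obtain convergent iterates and the rate $o(1/K^2)$ with a fixed stepsize.
Paying for errors with unused terms of a Lyapunov inequality underlies AdGD and is developed
in~\cite{Tupitsa,XC}.
What is new here is the tolerance in~\eqref{eq:rule}, together with the lower bound on $E_k$ in
Section~\ref{sec:kinetic}.
\end{remark}

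\section{The fundamental inequality and boundedness of the iterates}
\label{sec:fundamental}

In proofs that concern a single iteration we omit the index $k$, mark the index $k+1$ by the subscript
$+$, and write $s$ for $s^{k+1}$.
The following relations are immediate from $0<\beta\le1/4$ and $0<\gamma\le1$:
\begin{gather}
 \kappa\le\tau\le\frac25,\qquad
 \tau\le\frac\kappa\gamma\le2\beta\le\frac12,\qquad
 \gamma\beta\le\frac58\kappa,\label{eq:ranges}\\
 A=\Bigl(1-\frac\kappa2\Bigr)A_+=\Bigl(1-\frac\tau2\Bigr)B,\qquad
 A_+=(1-\gamma)A+\gamma B,\qquad
 \kappa A_+=\gamma\tau B.\label{eq:weights}
\end{gather}

\subsection{Derivation of the fundamental inequality}

Set $\Gamma_k:=\gamma_k\bigl(\norm{d^k}^2-\norm{v^k}^2\bigr)$.
Our basic estimate contains a free parameter $\lambda$, and we shall use it with two different values.

\begin{lemma}[Fundamental inequality]\label{lem:fundamental}
For all $k\ge0$, $w\in\R^n$, and $\lambda\in[0,1/\tau_k]$,
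\begin{align}
 &A_{k+1}\bigl(h(x^{k+1})-h(w)\bigr)+\tfrac12\Gamma_k+\lambda\gamma_k\ip{d^k-v^k}{x^k-w}\notag\\
 &\qquad\le(1-\lambda\kappa_k)A_{k+1}\bigl(h(x^k)-h(w)\bigr)+\varepsilon_k.
 \label{eq:fundamental}
\end{align}
\end{lemma}

\begin{proof}
Let $w':=x+\lambda\tau(w-x)$.
Strong convexity of the objective in~\eqref{eq:subproblem}, together with~\eqref{eq:minorant}, gives
\[
 m_{\widehat x}(s)+\frac{\norm s^2}{2t}+\frac{\norm{p-w'}^2}{2t}
 \le h(w')+\frac{\norm{\widehat x-w'}^2}{2t}.
\]
Here $p-w'=\tau(d+\lambda(x-w))$, $\widehat x-w'=\tau(v+\lambda(x-w))$, and
$h(w')\le(1-\lambda\tau)h(x)+\lambda\tau h(w)$.
Multiplying by $B=t/\tau^2$ and expanding the squares, we get
\[
 B\bigl(h(p)-h(w)\bigr)+\frac{\norm d^2-\norm v^2}2+\lambda\ip{d-v}{x-w}
 \le(1-\lambda\tau)B\bigl(h(x)-h(w)\bigr)+\chi.
\]
Multiply this by $\gamma$ and add $(1-\gamma)A(h(x)-h(w))$ to both sides.
By~\eqref{eq:weights}, the coefficient of $h(x)-h(w)$ on the right becomes $(1-\lambda\kappa)A_+$, and
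$A_+x_+=(1-\gamma)Ax+\gamma Bp$.
Convexity of $h$ and $\gamma\chi\le\varepsilon$ now give~\eqref{eq:fundamental}.
\end{proof}

The next lemma isolates the energy lost to friction and compares it with the tolerance.

\begin{lemma}\label{lem:friction}
For every $k\ge0$,
\begin{align}
 \Gamma_k&\ge\norm{v^{k+1}}^2-\norm{v^k}^2+\kappa_kG_k,\label{eq:friction}\\
 \varepsilon_{k+1}&\le\frac{\varepsilon_k}2+\frac{\kappa_k}{32}(r_k+G_k).\label{eq:tolerance}
\end{align}
\end{lemma}

\begin{proof}
The coefficients of $v$ and $d$ in $v_+$ are nonnegative and add up to $1-\kappa$.
Convexity of the squared norm and $(1+\kappa)(1-\kappa)\le1$ therefore give
\[
 (1+\kappa)\norm{v_+}^2\le(1-\gamma)\norm v^2+(\gamma-\kappa)\norm d^2,
\]
which is~\eqref{eq:friction}.
From $r_+\le r+\kappa G/2$ we obtain two bounds, the first by~\eqref{eq:friction} and the second by
$\kappa\le2/5$:
\begin{equation}\label{eq:Eplus}
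 E_+\le E+\gamma\norm d^2,\qquad E_+\le r+\tfrac15G+\norm{v_+}^2.
\end{equation}
Apply them, respectively, to the two terms in
$32\varepsilon_+\le\frac12\beta E_++\gamma\beta E_+$.
This yields
\[
 32\varepsilon_+
 \le16\varepsilon+\gamma\beta\Bigl(\tfrac12\norm d^2+r+\tfrac15G+\norm{v_+}^2\Bigr)
 \le16\varepsilon+\tfrac58\kappa\Bigl(r+\tfrac65G\Bigr),
\]
and~\eqref{eq:tolerance} follows.
\end{proof}

\subsection{A Lyapunov function and boundedness of the iterates}

Let $u^k:=x^k+v^k$, and for $w\in\R^n$ define
\[
 V_k(w):=4A_k\bigl(h(x^k)-h(w)\bigr)+\norm{u^k-w}^2+E_k+8\varepsilon_k.
\]
Until the end of Section~\ref{sec:global} we fix an arbitrary $x^*\in X^*$ and put
\begin{equation}\label{eq:D}
 D:=\norm{x^0-x^*}+9t_0\norm\xi.
\end{equation}

\begin{theorem}[Monotonicity and boundedness]\label{thm:lyapunov}
For all $k\ge0$ and $w\in\R^n$,
\begin{equation}\label{eq:lyapunov}
 V_{k+1}(w)+\frac{\kappa_k}4(r_k+G_k)\le V_k(w).
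\end{equation}
Moreover, $V_k(x^*)\le D^2$, and $x^k$ and $\widehat x^k$ belong to $\overline B(x^*,\sqrt2D)$.
\end{theorem}

\begin{proof}
Since $u_+=(1-\gamma)(x+v)+\gamma(x+d)$, convexity gives
\[
 \norm{u_+-w}^2\le\norm{u-w}^2+\Gamma+2\gamma\ip{d-v}{x-w}.
\]
Add four times~\eqref{eq:fundamental} with $\lambda=1/2$, and use $(1-\kappa/2)A_+=A$:
\[
 4A_+\bigl(h(x_+)-h(w)\bigr)+\norm{u_+-w}^2+\Gamma
 \le4A\bigl(h(x)-h(w)\bigr)+\norm{u-w}^2+4\varepsilon.
\]
By~\eqref{eq:friction} and $r_+-r=\kappa(G-r)/2$, we have $\Gamma\ge E_+-E+\kappa(r+G)/2$.
By~\eqref{eq:tolerance}, $4\varepsilon\le8\varepsilon-8\varepsilon_++\kappa(r+G)/4$.
Inserting these two bounds proves~\eqref{eq:lyapunov}.

Because $\xi\in\partial h(x^0)$,
\begin{equation}\label{eq:initial}
 A_0\delta_0+3\ip{v^0}{x^0-x^*}\le0.
\end{equation}
Also $E_0=2\norm{v^0}^2$ and $\varepsilon_0=\norm{v^0}^2/64$. Hence
\[
 V_0(x^*)\le\norm{x^0-x^*}^2-10\ip{v^0}{x^0-x^*}+4\norm{v^0}^2
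 \le\bigl(\norm{x^0-x^*}+5\norm{v^0}\bigr)^2\le D^2.
\]
Finally, $x^k$ and $\widehat x^k$ are within distance $\norm{v^k}$ of $u^k$, and
$\norm{u^k-x^*}+\norm{v^k}\le\sqrt{2V_k(x^*)}$.
\end{proof}

\subsection{A lower bound on the kinetic energy}
\label{sec:kinetic}

Theorem~\ref{thm:lyapunov} shows that the tolerances are small enough.
We now show that they are also large enough.
A second choice of $\lambda$ in the fundamental inequality propagates~\eqref{eq:initial} to all
iterations, up to an error of order $r_k$.

\begin{lemma}\label{lem:invariant}
For all $k\ge0$ and $\bar x\in X^*$,
\[
 A_k\delta_k+3\ip{v^k}{x^k-\bar x}\le24r_k.
\]
\end{lemma}

\begin{proof}
Take $\lambda:=3(1-\kappa/\gamma)$.
By~\eqref{eq:ranges}, $\lambda\ge3/2$ and $\lambda\tau\le3(1-\tau)\tau<1$, so $\lambda$ is admissible
in Lemma~\ref{lem:fundamental}. Furthermore,
\begin{align*}
 \lambda\gamma(d-v)&=3(\gamma-\kappa)(d-v)=3\bigl(v_+-(1-\kappa)v\bigr),\\
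 (1-\lambda\kappa)A_+&\le(1-\kappa)(1-\kappa/2)A_+=(1-\kappa)A.
\end{align*}
As $\delta\ge0$, inequality~\eqref{eq:fundamental} with $w=\bar x$ implies
\[
 A_+\delta_++\tfrac12\Gamma+3\ip{v_+}{x-\bar x}
 \le(1-\kappa)\bigl(A\delta+3\ip v{x-\bar x}\bigr)+\varepsilon.
\]
On the left we use~\eqref{eq:friction} and
\[
 \ip{v_+}{x-\bar x}=\ip{v_+}{x_+-\bar x}-\kappa\ip{v_+}d\ge\ip{v_+}{x_+-\bar x}-\tfrac12\kappa G.
\]
For $W_k:=A_k\delta_k+3\ip{v^k}{x^k-\bar x}+\frac12\norm{v^k}^2$ the outcome is
\[
 W_+\le(1-\kappa)W+\kappa G+\tfrac12\kappa\norm v^2+\varepsilon
 \le(1-\kappa)W+\kappa G+33\varepsilon,
\]
where the last step uses $\kappa\norm v^2/2\le\beta E=32\varepsilon$.
Next, \eqref{eq:tolerance}, the bound $1-\kappa\ge3/5$, and the definition of $r_+$ give
\[
 330\bigl(\varepsilon_+-(1-\kappa)\varepsilon\bigr)\le-33\varepsilon+11\kappa(r+G),\qquad
 24\bigl(r_+-(1-\kappa)r\bigr)=12\kappa(r+G).
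\]
Consequently, $Z_k:=W_k+330\varepsilon_k-24r_k$ satisfies $Z_{k+1}\le(1-\kappa_k)Z_k$.
By~\eqref{eq:initial}, $Z_0\le(\frac12+\frac{330}{64}-24)\norm{v^0}^2\le0$.
Hence $Z_k\le0$ for every $k$, which implies the claim.
\end{proof}

For last-iterate rates we need to bound $E_k$ in terms of the gap at any later iteration.

\begin{proposition}[Kinetic energy and the optimality gap]\label{prop:kinetic}
For all $0\le k\le K$ and $\bar x\in X^*$,
\begin{equation}\label{eq:kinetic}
 A_k\delta_K\le28\sqrt{E_kV_k(\bar x)}.
\end{equation}
\end{proposition}

\begin{proof}
Applying~\eqref{eq:lyapunov} with the fixed point $w=x^k$ from iteration $k$ to $K$ gives
\[
 4A_K(\delta_K-\delta_k)\le V_K(x^k)\le V_k(x^k)=\norm{v^k}^2+E_k+8\varepsilon_k\le3E_k.
\]
Since $A_k\le A_K$, it follows that $A_k\delta_K\le A_k\delta_k+E_k$, whatever the sign of
$\delta_K-\delta_k$.
Substituting $x^k=u^k-v^k$ in Lemma~\ref{lem:invariant}, we also get
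\[
 A_k\delta_k\le24r_k+3\norm{v^k}^2+3\norm{v^k}\norm{u^k-\bar x}\le24E_k+3\sqrt{E_kV_k(\bar x)}.
\]
These two estimates and $E_k\le V_k(\bar x)$ prove~\eqref{eq:kinetic}.
\end{proof}

\section{A lower bound on the stepsizes and the convergence rate}
\label{sec:rate}

No smoothness has been used so far.
It enters through the following condition, in which $\nu\in[0,1]$.

\medskip
\noindent\textbf{Assumption (H$_\nu$).}
There is $H>0$ such that
\[
 h(y)-m_x(y-x)\le H\norm{y-x}^{1+\nu}\qquad\bigl(x,y\in\overline B(x^*,3D)\bigr).
\]

\noindent
Whenever (H$_\nu$) is in force, we write $q:=(1+3\nu)/2$.

\begin{lemma}\label{lem:holder}
Assumption {\rm(H$_0$)} always holds.
If every $\nabla F_i$ is locally H\"older continuous with exponent $\nu\in(0,1]$, then
{\rm(H$_\nu$)} holds.
\end{lemma}

\begin{proof}
A finite convex function is Lipschitz and has bounded subgradients on bounded sets.
For $x,y$ in the ball, the vectors $F(y)$ and $F(x)+\J(x)^\top(y-x)$ therefore lie in a bounded set,
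on which $g$ is Lipschitz.
Their distance is at most a constant times $\norm{y-x}$ in general, and at most a constant times
$\norm{y-x}^{1+\nu}$ in the H\"older case.
\end{proof}

In particular, the hypothesis of Theorem~\ref{thm:MY} implies (H$_1$).
For example, if $g(u)=\max_iu_i$ and all $\nabla F_i$ are $L$-Lipschitz on the ball, then $H=L/2$ is
admissible.

\subsection{Full steps and a lower bound on the stepsizes}

We first give a sufficient condition for a full step.
The trial point is not known beforehand to lie in the ball of (H$_\nu$), so the proof must also
locate it.

\begin{lemma}\label{lem:full}
Assume {\rm(H$_\nu$)}. If
\begin{equation}\label{eq:full}
 96HA_k\beta_k^{\,q}\le E_k^{(1-\nu)/2},
\end{equation}
then $\gamma_k=1$.
\end{lemma}

\begin{proof}
Consider any $s'$ with $\norm{s'}\le D$, and put $\zeta:=\norm{s'}/\tau$.
By Theorem~\ref{thm:lyapunov}, both $\widehat x$ and $\widehat x+s'$ lie in $\overline B(x^*,3D)$.
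Since $B\tau=2\beta A$ and $\tau\le2\beta$, condition~\eqref{eq:full} gives
\[
 HB\tau^{1+\nu}\le4HA\beta^{q}\beta^{(1-\nu)/2}
 \le\tfrac1{24}(32\varepsilon)^{(1-\nu)/2}\le\tfrac14\varepsilon^{(1-\nu)/2}.
\]
A weighted geometric mean of $\varepsilon$ and $\zeta^2$ is at most their sum, so (H$_\nu$) yields
\begin{equation}\label{eq:local_error}
 B\bigl(h(\widehat x+s')-m_{\widehat x}(s')\bigr)
 \le\tfrac14\varepsilon^{(1-\nu)/2}\zeta^{1+\nu}\le\tfrac14(\varepsilon+\zeta^2).
\end{equation}

We claim that $\norm s\le2\tau D$.
The vector $s$ minimizes the convex function
\[
 \psi(s'):=B\bigl(m_{\widehat x}(s')-h^*\bigr)+\frac{\norm{s'}^2}{2\tau^2}.
\]
Let $c:=-\frac\tau2(v+u-x^*)$.
Then $\widehat x+c=x+\frac\tau2(x^*-x)$ and $\norm c\le\tau D$.
By~\eqref{eq:minorant}, convexity of $h$, and~\eqref{eq:weights},
\[
 \psi(c)\le A\delta+\tfrac18\norm{v+u-x^*}^2\le\tfrac14V(x^*)\le\tfrac14D^2.
\]
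If $\norm s>2\tau D$, the segment from $c$ to $s$ contains a point $s'$ with $\norm{s'}=2\tau D\le D$,
and $\psi(s')\le\psi(c)\le D^2/4$.
But~\eqref{eq:local_error} with $\zeta=2D$ and the bound $8\varepsilon\le D^2$ give
\[
 \psi(s')\ge-\tfrac14(\varepsilon+\zeta^2)+\tfrac12\zeta^2=D^2-\tfrac14\varepsilon>\tfrac14D^2.
\]
This contradiction proves the claim.

We may therefore take $s'=s$ in~\eqref{eq:local_error}.
This gives $\chi\le\frac14(\varepsilon+\zeta^2)-\frac12\zeta^2\le\varepsilon$, so $\gamma=1$.
\end{proof}

The update~\eqref{eq:rule} has the properties
\begin{equation}\label{eq:beta}
 \beta_{k+1}\ge\beta_k/2\quad\text{for all }k,\qquad
 \beta_{k+1}\ge\beta_k\quad\text{if }\gamma_k=1.
\end{equation}
In the Lipschitz case they lead directly to a uniform bound on the stepsizes.

\begin{theorem}[Lower bound on the stepsizes]\label{thm:step}
Under {\rm(H$_1$)}, we have $t_k\ge\min\{t_0,1/(120H)\}$ for every $k\ge0$.
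\end{theorem}

\begin{proof}
If $\gamma_k=1$, then $A_{k+1}\beta_{k+1}^2\ge A_k\beta_k^2$.
Otherwise Lemma~\ref{lem:full} gives $A_k\beta_k^2>1/(96H)$, and hence
$A_{k+1}\beta_{k+1}^2>1/(384H)$.
Thus $A_k\beta_k^2\ge\min\{5t_0/16,1/(384H)\}$ for all $k$.
It remains to note that $t_k=4A_k\beta_k^2/(1+\beta_k)\ge\frac{16}5A_k\beta_k^2$.
\end{proof}

\subsection{Last-iterate convergence rate}

The following lemma bounds the number of iterations during which $A_k$ can stay below a given level.

\begin{lemma}\label{lem:count}
Let $0\le j\le K$, $\bar A\ge A_K$, $N>0$, and $\mu\in[0,1]$.
Put $\pi_k:=A_k/\bar A$ and $\Lambda:=\log(\bar A/A_j)$.
Suppose that $\gamma_k=1$ whenever $j\le k<K$ and $N\beta_k\pi_k^\mu\le1$. Then
\[
 K-j\le\frac{1+5\Lambda}{2\beta_j}+N\bigl(1+5\min\{1/\mu,\Lambda\}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume $j<K$.
For $j\le k<K$, the hypothesis and~\eqref{eq:beta} show that either $\beta_{k+1}\ge\beta_k$ or
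$\beta_{k+1}>1/(2N\pi_k^\mu)$.
As $\pi_k$ increases, induction gives $\beta_k\ge\min\{\beta_j,1/(2N\pi_k^\mu)\}$. Therefore
\begin{equation}\label{eq:one}
 1\le\beta_k/\beta_j+2N\beta_k\pi_k^\mu\qquad(j\le k<K).
\end{equation}

Let $\alpha\in[0,1]$.
By~\eqref{eq:rule}, $\beta_k/2\le(\beta_k-\beta_{k+1})+\gamma_k\beta_k$.
We multiply by $\pi_k^\alpha$ and sum the two terms separately.
Summation by parts, with $\beta_k\le1/4$ and $\pi_k\le1$, gives
\[
 \sum_{k=j}^{K-1}(\beta_k-\beta_{k+1})\pi_k^\alpha
 \le\beta_j\pi_j^\alpha+\sum_{k=j+1}^{K-1}\beta_k(\pi_k^\alpha-\pi_{k-1}^\alpha)\le\frac14.
\]
Since $\gamma_k\beta_k\le\frac54\log(1+\gamma_k\beta_k)=\frac54\log(\pi_{k+1}/\pi_k)$,
\[
 \sum_{k=j}^{K-1}\gamma_k\beta_k\pi_k^\alpha
 \le\frac54\int_{\pi_j}^1\pi^{\alpha-1}\,\mathrm d\pi\le\frac54\min\{1/\alpha,\Lambda\}.
\]
Hence $\sum_{k=j}^{K-1}\beta_k\pi_k^\alpha\le\frac12\bigl(1+5\min\{1/\alpha,\Lambda\}\bigr)$.
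Sum~\eqref{eq:one} and use this bound with $\alpha=0$ and $\alpha=\mu$.
\end{proof}

Proposition~\ref{prop:kinetic} supplies the hypothesis of this lemma.
We keep a general starting index $j$ for use in Section~\ref{sec:global}.

\begin{lemma}\label{lem:tail}
Assume {\rm(H$_\nu$)}.
Let $0\le j\le K$ with $\delta_K>0$, and let $\bar x\in X^*$ and $R>0$ satisfy $V_j(\bar x)\le R^2$.
With $\Lambda:=\log\bigl(R^2/(A_j\delta_K)\bigr)$,
\begin{equation}\label{eq:tail}
 K-j\le\frac{1+5\Lambda}{2\beta_j}
 +\bigl(1+5\min\{2/\nu,\Lambda\}\bigr)\Bigl(\frac{2688HR^{1+\nu}}{\delta_K}\Bigr)^{1/q}.
\end{equation}
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:count} take
\[
 \bar A:=R^2/\delta_K,\qquad N:=\bigl(2688HR^{1+\nu}/\delta_K\bigr)^{1/q},\qquad\mu:=\nu/q.
\]
Then $\bar A\ge A_K$, because $4A_K\delta_K\le V_K(\bar x)\le R^2$, and $\nu/2\le\mu\le1/2$.
Let $j\le k<K$.
Since $A_k\delta_K=\pi_kR^2$, Proposition~\ref{prop:kinetic} gives $\sqrt{E_k}\ge\pi_kR/28$.
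If $N\beta_k\pi_k^\mu\le1$, then, using $2688=96\cdot28$,
\[
 96HA_k\beta_k^{\,q}=\frac{(\pi_kR)^{1-\nu}}{28}\bigl(N\beta_k\pi_k^\mu\bigr)^q
 \le\Bigl(\frac{\pi_kR}{28}\Bigr)^{1-\nu}\le E_k^{(1-\nu)/2}.
\]
Thus $\gamma_k=1$ by Lemma~\ref{lem:full}, and Lemma~\ref{lem:count} applies.
\end{proof}

We arrive at the first of our two main theorems.

\begin{theorem}[Universal rate for the last iterate]\label{thm:rate}
Let $\{x^k\}$ be generated by AdFPL from any $x^0\in\R^n$ and $t_0>0$, and let $D$ be as
in~\eqref{eq:D}.
\begin{enumerate}[label={\rm(\alph*)}]
\item If {\rm(H$_\nu$)} holds with $\nu\in(0,1]$, then for every $K\ge3$,
\begin{equation}\label{eq:rate}
 \delta_K\le\max\Bigl\{
 2688HD^{1+\nu}\Bigl(\frac{22}{\nu(K-2)}\Bigr)^{\frac{1+3\nu}2},\
 \frac{D^2}{5t_0}\,\mathrm e^{-(K-2)/20}\Bigr\}.
\end{equation}
\item Without any smoothness assumption, $\delta_K=O(\sqrt{(\log K)/K})$.
\end{enumerate}
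\end{theorem}

\begin{proof}
Suppose $\delta_K>0$.
Lemma~\ref{lem:tail} with $j=0$, $\bar x=x^*$, and $R=D$ reads
\begin{equation}\label{eq:implicit}
 K-2\le10\Lambda+\bigl(1+5\min\{2/\nu,\Lambda\}\bigr)N,
\end{equation}
where $\Lambda=\log\bigl(D^2/(5t_0\delta_K)\bigr)$ and $N=(2688HD^{1+\nu}/\delta_K)^{1/q}$.

For $\nu>0$ the right-hand side is at most $10\Lambda+11N/\nu$.
Hence $N\ge\nu(K-2)/22$ or $\Lambda\ge(K-2)/20$.
These alternatives give the two terms in~\eqref{eq:rate}.

For (b), use $\nu=0$, which Lemma~\ref{lem:holder} permits.
We need only consider indices with $\delta_K\ge1/K$.
For these, $\Lambda=O(\log K)$, and~\eqref{eq:implicit} gives $K\le C(1+\delta_K^{-2})\log K$ for some
constant $C$. This proves (b).
\end{proof}

\begin{remark}
If $t_0\norm\xi\le\norm{x^0-x^*}$, then $D\le10\norm{x^0-x^*}$.
The first term in~\eqref{eq:rate} then matches the lower bound for first-order methods in high
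dimension~\cite{GN,NY}, in its dependence on $K$, $H$, and the initial distance, up to a factor that
depends only on $\nu$.
That lower bound already holds for $m=1$ and $g(u)=u$.
By~\eqref{eq:implicit}, choosing $t_0$ too small costs only an additive number of iterations that is
logarithmic in $1/t_0$.
\end{remark}

\section{Global convergence of the entire sequence}
\label{sec:global}

We now show that the Lyapunov function tends to zero at a suitable solution.
This gives convergence of the iterates and, through Lemma~\ref{lem:tail}, a strictly faster asymptotic
rate.

\subsection{Growth of the weights}

\begin{lemma}\label{lem:weights}
We have $A_k\to\infty$ and $\liminf_{k\to\infty}E_k=0$.
\end{lemma}

\begin{proof}
Suppose that $A_k\le\bar A$ for all $k$.
By~\eqref{eq:update} and~\eqref{eq:weights}, $A_kr_k$ is nondecreasing, so $E_k\ge A_0r_0/\bar A>0$.
Lemma~\ref{lem:full} with $\nu=0$ then provides $N>0$, independent of $k$, such that $N\beta_k\le1$
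implies $\gamma_k=1$.
Lemma~\ref{lem:count} with $j=0$ and $\mu=0$ now bounds every integer $K$ by one constant, which is
absurd.
Hence $A_k\to\infty$.

Since $\log(A_{k+1}/A_k)\le\gamma_k\beta_k\le\kappa_k$, we get $\sum_k\kappa_k=\infty$.
On the other hand, \eqref{eq:lyapunov} gives $\sum_k\kappa_k(r_k+G_k)\le4D^2$.
So $\liminf_k(r_k+G_k)=0$, and the second bound in~\eqref{eq:Eplus} finishes the proof.
\end{proof}

\subsection{Convergence of the iterates and the asymptotic rate}

\begin{theorem}[Convergence of the entire sequence]\label{thm:global}
Let $\{x^k\}$ be generated by AdFPL from any $x^0\in\R^n$ and $t_0>0$.
Without any smoothness assumption, $\{x^k\}$ converges to some $\bar x\in X^*$.
If {\rm(H$_\nu$)} holds with $\nu\in(0,1]$, then in addition
\[
 h(x^K)-h^*=o\bigl(K^{-(1+3\nu)/2}\bigr).
\]
In particular, $h(x^K)-h^*=o(1/K^2)$ when every $\nabla F_i$ is locally Lipschitz.
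\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lyapunov} and Lemma~\ref{lem:weights}, the iterates are bounded and
$\delta_k\le D^2/(4A_k)\to0$.
We can thus choose a subsequence along which $E_k\to0$ and $x^k\to\bar x\in X^*$.
Along it, $u^k\to\bar x$ and $\varepsilon_k\to0$, while Proposition~\ref{prop:kinetic} with $K=k$ gives
$A_k\delta_k\le28D\sqrt{E_k}\to0$.
So $V_k(\bar x)\to0$ along the subsequence, and by monotonicity along the whole sequence.
As $\norm{x^k-\bar x}^2\le2V_k(\bar x)$, we conclude that $x^k\to\bar x$.

Now let $\nu>0$, and suppose that $\delta_K\ge cK^{-q}$ for some $c>0$ and infinitely many $K$.
Fix $j$, and apply Lemma~\ref{lem:tail} with $R=\sqrt{V_j(\bar x)}>0$ to those $K$ that exceed $j$.
For them $\Lambda=O(\log K)$.
Dividing~\eqref{eq:tail} by $K$ and letting $K\to\infty$ yields
\[
 1\le\frac{11}\nu\Bigl(\frac{2688H\,V_j(\bar x)^{(1+\nu)/2}}c\Bigr)^{1/q}.
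\]
This fails for large $j$, because $V_j(\bar x)\to0$. Hence $K^q\delta_K\to0$.
\end{proof}

The little-$o$ statement concerns a fixed problem.
It is compatible with the lower bounds of~\cite{GN,NY}, whose hard instances depend on $K$.

\section{Two further properties of AdGDC}
\label{sec:adgdc}

We return to the method and notation of Section~\ref{sec:MY}.

\subsection{The full parameter range}

Convergence for $(a,b)=(1,1)$ is left open in~\cite[Section~7.2]{MY}.
The proof there needs $\sum_kt_k\theta_k\norm{y^k}^2<\infty$, which is derived from $a+b<2$ and
Lipschitz continuity.
Both assumptions can be dropped.

\begin{theorem}[Convergence of AdGDC on the closed square]\label{thm:adgdc}
Let the $F_i$ be convex and of class $C^1$, and let $(a,b)\in[0,1]^2$.
Then AdGDC$(a,b)$ either stops at a solution or generates a sequence converging to a point of $X^*$.
\end{theorem}

Appendix~\ref{app:adgdc} contains the proof.

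\subsection{Absence of a uniform last-iterate rate}

It is noted in~\cite[Remark~5.6]{MY} that the $O(1/K)$ bound is not established for the last iterate.
The next example shows that no bound tending to zero can hold uniformly in terms of the Lipschitz
constant and the initial data.
An estimate such as~\eqref{eq:rate} therefore requires a different method, even if one asks only for
the order $1/K$.

\begin{proposition}\label{prop:no_rate}
Let $n=m=1$, $g(u)=u$, $x^0=-1$, and $t_0=1$.
For every $K\ge2$ there is a convex function $F$, with $1$-Lipschitz derivative and unique minimizer
$0$, on which AdGDC$(a,b)$ has $\delta_K>1/50$ for all $(a,b)\in[0,1]^2$.
\end{proposition}

\begin{proof}
Let $T_0=1,T_1,\ldots$ be the stepsizes produced by~\eqref{eq:MY_step} when every $\widehat t_k$ is
infinite.
They satisfy $T_{k+1}\ge\sqrt2\,T_k$.
Put $S:=\sum_{k=0}^{K-2}T_k\ge1$ and $c:=1/(1+S)$, and define
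\[
 F(x):=\begin{cases}-cx-c^2/2&(x\le-c),\\ x^2/2&(x\ge-c).\end{cases}
\]
If $x^{k-1},x^k\le-c$, then $y^k$, $\eta_k$, and $\sigma_k$ vanish, so $\widehat t_k=+\infty$.
By induction, $t_k=T_k$ and $x^k=-1+c\sum_{i<k}T_i\le-c$ for $k\le K-1$, with $x^{K-1}=-c$.
Summing $T_{k+1}-T_k\ge(\sqrt2-1)T_k$ gives $T_{K-1}-1\ge(\sqrt2-1)S$. Hence
\[
 x^K=c(T_{K-1}-1)\ge(\sqrt2-1)\frac S{1+S}\ge\frac{\sqrt2-1}2,
\]
and $\delta_K\ge(\sqrt2-1)^2/8>1/50$.
\end{proof}

\section{Conclusions}
\label{sec:conclusion}

Under the assumptions of Theorem~\ref{thm:MY}, AdFPL keeps the stepsize lower bound and the
convergence of the iterates, and it replaces the best-iterate rate $O(1/K)$ by the last-iterate rate
$o(1/K^2)$.
The same algorithm has the optimal order for every H\"older exponent $\nu\in(0,1]$ and converges for
all convex inner functions.
We also extended the convergence of AdGDC$(a,b)$ to all $(a,b)\in[0,1]^2$ and all convex inner
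functions of class $C^1$.

Our study is theoretical.
The constants in~\eqref{eq:rule} and~\eqref{eq:rate} were chosen to keep the proofs short, and we have
not tested the method numerically.
For $\nu=0$ our bound exceeds the optimal one, attained in~\cite{JTZ}, by a factor $\sqrt{\log K}$.
Whether this factor can be removed without losing convergence of the iterates remains open, as does
adaptation to growth conditions.

\appendix

\section{Proof of convergence of AdGDC on the closed square}
\label{app:adgdc}

We use the notation of Section~\ref{sec:MY} and assume that the method does not stop.
For $k\ge1$ let
\begin{equation}\label{eq:residual}
 e^k:=s^{k+1}+t_k\J(x^k)z^{k-1}=s^{k+1}-\theta_ks^k+t_ky^k.
\end{equation}
We quote two inequalities from~\cite[Lemmas~4.3 and~4.4]{MY}.
They follow from convexity and optimality of the subproblems alone, and so hold for arbitrary positive
stepsizes. For $k\ge1$ and $x^*\in X^*$,
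\begin{equation}\label{eq:MY_distance}
 \norm{x^{k+1}-x^*}^2+2t_k\delta_k+\norm{e^k}^2
 \le\norm{x^k-x^*}^2+t_k^2\norm{\J(x^k)z^{k-1}}^2+2t_k\eta_k
\end{equation}
and
\begin{align}
 &\norm{x^{k+1}-x^*}^2+\norm{s^{k+1}}^2+2t_k(1+\theta_k)\delta_k+2\norm{e^k}^2
 +2t_k\theta_k\Bigl(\ip{y^k}{s^k}+\sigma_k\Bigr)\notag\\
 &\qquad\le\norm{x^k-x^*}^2+2t_k\theta_k\delta_{k-1}+2t_k^2\norm{y^k}^2+2t_k(2+\theta_k)\eta_k.
 \label{eq:MY_fundamental}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:adgdc}]
We begin with estimates that are obtained as in~\cite{MY}.
Since $t_k\le\widehat t_k$ and $a,b\le1$,
\begin{equation}\label{eq:MY_condition}
 2t_k^2\norm{y^k}^2+2t_k(2+\theta_k)\eta_k
 \le\norm{s^k}^2+2t_k\theta_k\Bigl(\ip{y^k}{s^k}+\sigma_k\Bigr).
\end{equation}
Define
\[
 P_k:=2t_k\theta_k\delta_{k-1},\qquad
 U_k(x^*):=\norm{x^k-x^*}^2+\norm{s^k}^2+P_k,
\]
and $\omega_k:=t_k(1+\theta_k)-t_{k+1}\theta_{k+1}$.
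Rule~\eqref{eq:MY_step} gives $\omega_k\ge0$ and $\theta_k\le2$.
From~\eqref{eq:MY_fundamental} and~\eqref{eq:MY_condition},
\begin{equation}\label{eq:MY_energy}
 U_{k+1}(x^*)+2\omega_k\delta_k+2\norm{e^k}^2\le U_k(x^*).
\end{equation}
Hence $U_k(x^*)$ converges, $e^k\to0$, and $x^k$, $s^k$, $\widetilde F^k$, and $z^k$ are bounded.
Moreover,
\begin{equation}\label{eq:P}
 P_{k+1}\le P_{k+1}+2\omega_k\delta_k=2t_k(1+\theta_k)\delta_k\le\min\{6t_k\delta_k,\ U_1(x^*)\}.
\end{equation}
At most one cluster point of $\{x^k\}$ lies in $X^*$.
Indeed, if $x'$ and $x''$ are two such points, the convergent sequence $U_k(x')-U_k(x'')$ has both
$\norm{x'-x''}^2$ and $-\norm{x'-x''}^2$ as subsequential limits.
It suffices to find $\bar x\in X^*$ with $\lim_kU_k(\bar x)=0$.

\smallskip
\emph{Step 1: $\liminf_k\delta_k=0$.}
Suppose that $\delta_k\ge c>0$ for $k\ge j\ge1$.
Summing~\eqref{eq:MY_energy} gives
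\[
 \sum_{k=j}^Kt_k\le\sum_{k=j}^K\omega_k+t_{K+1}\theta_{K+1}\le\frac{U_j(x^*)}{2c}.
\]
Thus $t_k\to0$, and $s^{k+1}=-t_k\J(x^k)z^k\to0$.
From $-s^{k+1}/t_k\in\partial m_{x^k}(s^{k+1})$ and~\eqref{eq:minorant},
\[
 c\le\delta_k\le m_{x^k}(0)-m_{x^k}(s^{k+1})+\frac{\norm{s^{k+1}}}{t_k}\norm{x^{k+1}-x^*}.
\]
The difference of model values tends to zero, so $t_{k-1}=O(\norm{s^k})$.
Uniform continuity of $\J$ on bounded sets gives $y^k\to0$ and
$\|F(x^k)-\widetilde F^{k-1}\|=o(\norm{s^k})$.
As $g$ is Lipschitz on bounded sets, $\eta_k=o(\norm{s^k})$.
At $t=t_{k-1}$, the left-hand side of~\eqref{eq:MY_quadratic} is therefore at most
\[
 2t_{k-1}^2\norm{y^k}^2+6t_{k-1}\eta_k=o\bigl(\norm{s^k}^2\bigr).
\]
Hence $t_k\ge t_{k-1}$ for all large $k$, contradicting $t_k\to0$.
It follows that $\{x^k\}$ has exactly one cluster point $\bar x$ in $X^*$.

\smallskip
\emph{Step 2: bounded stepsizes.}
Suppose that $\{t_k\}$ is bounded, and pass to a subsequence with $x^k\to\bar x$ and
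$s^{k+1}\to\bar s$.
Optimality in the subproblem gives
\[
 \norm{s^{k+1}}^2\le t_k\bigl(m_{x^k}(0)-m_{x^k}(s^{k+1})\bigr).
\]
The expression in parentheses tends to $m_{\bar x}(0)-m_{\bar x}(\bar s)$.
This limit is nonpositive: since $m_{\bar x}(d)=h(\bar x+d)+o(\norm d)$ and $\bar x$ minimizes $h$, the
origin minimizes the convex function $m_{\bar x}$.
So $\bar s=0$.
Also $P_{k+1}\to0$ by~\eqref{eq:P}, and thus $U_{k+1}(\bar x)\to0$ along the subsequence.

\smallskip
\emph{Step 3: unbounded stepsizes.}
Otherwise, pass to a subsequence with $t_{k+1}\to\infty$; all limits below are taken along it.
Since all $\theta_k\le2$, both $t_k$ and $t_{k-1}$ tend to infinity as well.
By~\eqref{eq:P}, the gaps $\delta_{k-1},\delta_k,\delta_{k+1}$ tend to zero.
Hence $x^{k-1},x^k,x^{k+1}\to\bar x$ and $s^k,s^{k+1}\to0$.
It follows that $P_k$ and $P_{k+1}$ both tend to $\ell:=\lim_iU_i(\bar x)$.

By~\eqref{eq:residual} and $e^k\to0$, we have $t_k\J(x^k)z^{k-1}\to0$ and $t_ky^k\to0$.
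Inequality~\eqref{eq:MY_distance} at $\bar x$ and the definition of $\sigma_k$ then give
\[
 t_k\delta_k\le t_k\eta_k+o(1),\qquad
 t_k\sigma_k=t_k(\delta_{k-1}-\delta_k+\eta_k)+o(1).
\]
Inserting the second relation in~\eqref{eq:MY_condition} gives
$4t_k\eta_k+2t_k\theta_k\delta_k\le P_k+o(1)$.
Together with the first relation and~\eqref{eq:P}, this yields
\[
 P_{k+1}+2t_k\delta_k\le4t_k\delta_k+2t_k\theta_k\delta_k\le P_k+o(1).
\]
Therefore $t_k\delta_k\to0$, and~\eqref{eq:P} gives $\ell=0$.
\end{proof}

\end{document}
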